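\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Degree--Error Trade-off for Spanners of the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine asymptotically how small the additive error of a spanner of the hypercube $Q_n$ can be, given its maximum degree $\Delta$. For all $3\le \Delta=o(n/\ln n)$ the answer is
$$(1+o(1))\,\frac{n\ln\frac{\Delta}{\Delta-1}}{\ln\min\{\Delta-1,\sqrt n\}}.$$
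This solves the problem studied by Arizumi--Hamburger--Kostochka and Nenadov--Sawhney--Sudakov--Wagner whenever the error tends to infinity. The Moore bound is asymptotically tight up to degree $\sqrt n$, where a second obstruction takes over.

For fixed $\Delta$ we prove more. A single subgraph of maximum degree $\Delta$ has asymptotically optimal error and asymptotically attains the Moore bound at every Hamming distance $d$ with $\ln n\ll d\le n/\Delta$.
\end{abstract}

\section{Introduction}

The hypercube $Q_n$ is the graph on $\{0,1\}^n$ whose edges are the pairs at Hamming distance one. We write $|x-y|$ for Hamming distance, and all subgraphs are spanning. A subgraph $G\subset Q_n$ is a \emph{$k$-additive spanner}, or has \emph{error} at most $k$, if $\dist_G(x,y)\le |x-y|+k$ for all $x,y$. The survey~\cite{survey} gives background on spanners and their use in network design.

Erd\H{o}s--Hamburger--Pippert--Weakley~\cite{EHPW} asked whether a subgraph of bounded degree can have the same diameter as $Q_n$, and Nenadov--Sawhney--Sudakov--Wagner~\cite{NSSW} showed that it can. Approximating all distances is more expensive. Let $\Delta_{k,\infty}(n)$ be the least maximum degree of a $k$-additive spanner of $Q_n$. For fixed $k\ge2$ and large $n$,
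$$e^{-4k}\frac{n}{\ln n}\le \Delta_{2k,\infty}(n)\le 10^{4k}\frac{n\ln^{(k+1)}n}{\ln n},$$
where $\ln^{(k+1)}$ is the iterated logarithm. The lower bound is due to Arizumi--Hamburger--Kostochka~\cite{AHK}, and the upper bound, which improves theirs, is from~\cite{NSSW}. These bounds do not say how much degree is saved by allowing a larger error. The upper bound stays above $n/\ln n$, and the lower bound is trivial once $k\ge\frac14\ln n$.

\begin{question}\label{q:main}
What is the least error $K(n,\Delta)$ of a subgraph of $Q_n$ with maximum degree at most $\Delta$?
\end{question}

Our first result answers Question~\ref{q:main} asymptotically, starting from degree three.

\begin{theorem}\label{thm:main}
If $3\le\Delta=\Delta(n)=o(n/\ln n)$, then
$$K(n,\Delta)=(1+o(1))\,\frac{n\ln\frac{\Delta}{\Delta-1}}{\ln\min\{\Delta-1,\sqrt n\}}.$$
\end{theorem}

For example, $K(n,3)=(\log_2\frac32+o(1))n$. Since $K(n,\Delta)$ is monotone in $\Delta$, the formula can be inverted.

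\begin{corollary}
If $k\to\infty$ and $k=o(n)$, then
$$\Delta_{2k,\infty}(n)=(1+o(1))\,\frac{n}{k\min\{\ln n,\,2\ln(n/k)\}}.$$
\end{corollary}

Throughout we put $b=\Delta-1$. By the \emph{Moore bound}, a ball of radius $r$ in a graph of maximum degree $\Delta$ has at most $3b^r$ vertices. So in any such subgraph of $Q_n$, some pair at Hamming distance $d$ is at distance at least $\log_b\binom nd-2$. Our second result shows that for fixed $\Delta$ one graph matches this bound over a wide range of scales.

\begin{theorem}\label{thm:scales}
Fix $\Delta\ge3$. There is a subgraph $G\subset Q_n$ of maximum degree at most $\Delta$ such that, uniformly over all $x,y$ and with $d=|x-y|$,
\begin{itemize}
\item[(i)] $\dist_G(x,y)\le d+\left(\log_b(1+1/b)+o(1)\right)n$;
\item[(ii)] $\dist_G(x,y)\le(1+o(1))\log_b\binom nd+\ln^2n$ if $d\le n/\Delta$;
\item[(iii)] $\dist_G(x,y)\le(1+o(1))d$ if $d\ge en/b$.
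\end{itemize}
\end{theorem}

The constructions have two parts. First we show that it suffices to provide short paths for an $e^{-o(n/\Delta)}$ fraction of the pairs at each distance, because many graphs can be combined at little cost. Then we find these paths in random graphs with a small set of \emph{scratch} coordinates. A step in a scratch coordinate makes no progress towards the target, but it renews the random choice of edges in the other coordinates. Such steps therefore contribute fully to the number of vertices that can be reached.

Several ingredients come from earlier work. Lemma~\ref{lem:ccc} is a version of the cube-connected cycles of Preparata--Vuillemin~\cite{PV}, and perfect codes are used to select between subgraphs as in~\cite{AHK,NSSW}. The second moment argument in Section~\ref{sec:large} builds on that of Fill--Pemantle~\cite{FP} for monotone paths. In Section~\ref{sec:linear}, the description of paths by conditioned Poisson processes and the idea of counting paths without competitors follow Martinsson's work on first-passage percolation~\cite{Mar}.

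Section~\ref{sec:lower} contains the lower bound and Section~\ref{sec:combine} the tools for combining graphs. We prove the upper bound for $\Delta\to\infty$ in Section~\ref{sec:large}, and Theorem~\ref{thm:scales} in Sections~\ref{sec:linear} and~\ref{sec:short}. Theorem~\ref{thm:main} follows, since every sequence of degrees has a subsequence that is constant or tends to infinity. Section~\ref{sec:concl} lists some open questions.

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
As $Q_n$ is bipartite, $K(n,\Delta)$ is even. Let $G$ have maximum degree at most $\Delta$ and error $2k=K(n,\Delta)$, and fix a vertex $x$.

\textbf{Case 1:} $b\le\sqrt n$. The Moore bound gives $\binom nd b^{-d}\le3b^{2k}$ for every $d$. Summing over $d$ we get $(1+1/b)^n\le3(n+1)b^{2k}$. This is the required bound, because $n\ln(1+1/b)\ge\sqrt n/2$.

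\textbf{Case 2:} $b>\sqrt n$. Put $N=n/\Delta$ and $d=\lfloor N\rfloor\le\sqrt n$. We must show that $k\ge(1-o(1))N/\ln n$, so we may assume $k\le N/\ln n$. A path of length $d+2j$ from $x$ to a vertex at Hamming distance $d$ makes $d+j$ steps away from $x$ and $j$ steps towards it. If $j\le k$, it stays within Hamming distance $2N$ of $x$, so each step towards $x$ can be made in at most $2N$ ways. Hence
$$\frac{(e\Delta)^d}{4ed}\le\binom nd\le(k+1)\binom{d+2k}{k}\Delta^{d+k}(2N)^k=e^{o(N)}\Delta^dn^k,$$
and so $k\ln n\ge(1-o(1))N$.
\end{proof}

\section{Combining many subgraphs}\label{sec:combine}

We begin with a crude spanner, which will be used on a small set of coordinates.

\begin{lemma}\label{lem:ccc}
Let $c\ge2$ and $1\le\beta\le c$. Then $Q_c$ has a subgraph with error at most $8c/\beta$ and all degrees between $2$ and $\beta+2$, in which every vertex of degree more than two has two neighbors of degree two.
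\end{lemma}
\begin{proof}
Take the least $a\ge2$ with $2^{a-1}\beta\ge c$, so that $a\le c$ and $2^a\le4c/\beta$. Call the first $a$ coordinates the address, and keep all edges that move the address along a fixed Hamilton cycle of $Q_a$. Distribute the other coordinates among alternate addresses on the cycle, at most $\beta$ to each. Keep an edge in such a direction exactly when the address is the one assigned to it. To travel between two vertices, go once around the cycle, correcting coordinates on the way, and continue to the final address. This uses at most $2^{a+1}$ address steps.
\end{proof}

When the degree is large we can spend a small part of it on moving between graphs.

\begin{lemma}\label{lem:code}
Let $\beta+1\ge2$ be a power of two, let $j\ge2$, and let $G_1,\dots,G_M\subset Q_m$ have maximum degree at most $D$, where $M\le(\beta+1)^j$. Then some $G\subset Q_m\times Q_{j\beta}$ of maximum degree at most $D+\beta+2$ satisfies, for all pairs of vertices,
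$$\dist_G((x,u),(y,v))\le\min_i\dist_{G_i}(x,y)+|u-v|+18j.$$
\end{lemma}
\begin{proof}
The cosets of the Hamming code partition $Q_\beta$ into $\beta+1$ dominating sets. Taking products, we can color $Q_{j\beta}$ with $M$ colors so that every vertex is within Hamming distance $j$ of every color. Put $G_i$ on $Q_m\times\{w\}$ for each $w$ of color $i$, and put the graph of Lemma~\ref{lem:ccc} on each $\{x\}\times Q_{j\beta}$. From $u$ we reach a nearest $w$ of the desired color in at most $9j$ steps. We then move from $x$ to $y$, and reach $v$ in at most $|u-v|+9j$ further steps.
\end{proof}

When $\Delta\ge3$ is fixed there is no degree to spare. In a graph of maximum degree at most $\Delta$, call a vertex a \emph{port} if its degree is less than $\Delta$. Call a graph \emph{$R$-porous} if it has maximum degree at most $\Delta$ and every vertex is within distance $R$ of a port.

\begin{lemma}\label{lem:tree}
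Let $G_1,\dots,G_M\subset Q_m$ be $R$-porous, where $1\le M\le2^c/(30c)$. Then there are an $(R+2)$-porous graph $G\subset Q_m\times Q_c$ and a vertex $u_0\in Q_c$ with the following properties.
\begin{itemize}
\item[(a)] Every $(x,u)$ is within distance $R+9c$ of some $(x',u_0)$ with $|x-x'|\le R$.
\item[(b)] If $x,y$ are ports of $G_i$, then $\dist_G((x,u_0),(y,u_0))\le\dist_{G_i}(x,y)+18c$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a breadth-first search tree $T$, with root $u_0$, of the graph in Lemma~\ref{lem:ccc} with $\beta=1$. Its depth is at most $9c$, so it has at least $2^c/(10c)$ leaves. Choose leaves $u_1,\dots,u_M$ with distinct parents. Put $G_i$ on $Q_m\times\{u_i\}$. Put $T$ on each $\{x\}\times Q_c$, omitting the edge at $u_i$ whenever $x$ is not a port of $G_i$. The degree bound and properties (a) and (b) are immediate.

Every vertex is within distance $R+1$ of some $(x,u)$ where $u$ is not a chosen leaf. If this vertex is not a port, then $u$ has degree three in $T$, and so has two neighbors in $T$ of degree at most two. At most one of them is a chosen leaf, so $(x,u)$ is adjacent to a port.
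\end{proof}

The next lemma supplies the graphs to be combined.

\begin{lemma}\label{lem:boost}
Fix $\Delta\ge3$ and $\eps>0$, put $R=\lceil10/\eps\rceil$, and let $m$ be large. Suppose that $H\subset Q_m$ has maximum degree at most $\Delta$, and that at least an $e^{-\eps m}$ fraction of the pairs at Hamming distance $d$ are within distance $\ell\le3m$ in $H$. Then there is a family of at most $e^{2\eps m}$ $R$-porous subgraphs of $Q_m$ such that any two vertices at Hamming distance $d$ are ports within distance $\ell$ in some member.
\end{lemma}
\begin{proof}
Let $W$ be a maximal set of vertices with pairwise distances more than $R$ in $H$. Each vertex of $W$ with degree $\Delta$ independently picks a uniformly random incident edge, and we delete these edges. We also delete each edge independently with probability $1/m$. The result is $R$-porous, since when we follow a shortest path of $H$ to $W$ we arrive either at $W$ or at an end of a deleted edge.

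A shortest path of $H$ with length at most $3m$ contains at most $3m/R+1$ vertices of $W$. So with probability at least
$$3^{-3m/R-1}(1-1/m)^{3m}m^{-2}\ge e^{-\eps m/2}$$
it survives and both its ends become ports. Now apply a uniformly random automorphism of $Q_m$. Any given pair at Hamming distance $d$ is then a pair of ports within distance $\ell$ with probability at least $e^{-3\eps m/2}$. Take $\lfloor e^{2\eps m}\rfloor$ independent copies and use a union bound over at most $4^m$ pairs.
\end{proof}

\section{Spanners of large degree}\label{sec:large}

In this section $\Delta\to\infty$ and $\Delta=o(n/\ln n)$. Put
$$N=\frac n\Delta,\qquad \Lambda=\frac{N}{\ln\min\{\Delta,\sqrt n\}}.$$
Then $\ln n=o(N)$, $\Lambda\to\infty$ and $\Lambda=o(N)$. Fix $0<\eps<1/20$. We show that $K(n,\Delta)\le(1+O(\eps))\Lambda$ for large $n$. Define
$$s=\left\lfloor\frac{\Delta}{\ln\Delta}\right\rfloor,\quad k=\lfloor\min\{s/2,\eps^2\Lambda\}\rfloor,\quad \sigma=\sqrt{sk},\quad p_0=\frac{1-\eps}{N},\quad d_0=\lceil\eps\Lambda\rceil.$$
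Then $k\to\infty$, and $\sigma$ has order $\min\{\Delta,\sqrt n\}/\ln\Delta$, so $\Lambda\ln\sigma=(1+o(1))N$.

For $d\ge d_0$ let $r(d)$ be the least positive multiple of $2k$ with $d!\,p_0^d\,\sigma^{r(d)}\ge1$. Since $d!\ge(d/e)^d$,
$$r(d)\le2k+\frac{\max\{0,\,d\ln(e/(dp_0))\}}{\ln\sigma}.$$
The numerator is at most $1/p_0$, and for $d\ge d_0$ it is also $O(d\ln\ln\Delta)$. Therefore
\begin{equation}\label{eq:r}
r(d)\le\min\{(1+2\eps)\Lambda,\ 3\eps d\}.
\end{equation}

\begin{lemma}\label{lem:large}
For $m\le n$ there is a random graph $H\subset Q_m\times Q_s$ of maximum degree at most $(1-\eps/2)\Delta+s$ with the following property. Any two given vertices $(x,u),(y,v)$ with $d=|x-y|\ge d_0$ are within distance $d+|u-v|+r(d)$ in $H$ with probability at least $e^{-6\eps N}$.
\end{lemma}
\begin{proof}
Call the coordinates of $Q_m$ \emph{data} and those of $Q_s$ \emph{scratch}. Keep all scratch edges, and keep each data edge independently with probability $p_0$. To obtain $H$, delete all data edges at the vertices that lie in more than $(1-\eps/2)\Delta$ of them. Since all scratch edges are present, we may assume $u=v=0$. We first look for a path before the deletion. Write $r=r(d)$ and $h=\lfloor d/r\rfloor$, so that $h\ge1/(4\eps)$ by~\eqref{eq:r}.

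An \emph{excursion} is a walk in $Q_s$ that starts at $0$, increases the Hamming weight $k$ times to reach its \emph{peak}, and then decreases it $k$ times. Let $\mathcal S$ be the set of walks $u_0,\dots,u_r$ made of $r/(2k)$ excursions. There are at least $(s/2)^kk!$ excursions, so $|\mathcal S|\ge(\sigma/3)^r$.

Suppose that $q$ consecutive terms of a walk in $\mathcal S$ are unknown, that $q'$ of them are peaks, and that the two adjacent terms are known. We claim that there are at most $\sigma^{q+q'}$ ways to fill them in. By splitting at the returns to $0$, it suffices to consider terms inside one excursion. If there is no peak among them, there are at most $(q+1)!\le k^q\le\sigma^q$ ways. Otherwise, reversing time if necessary, there are $j_1$ steps up followed by $j_2\ge j_1$ steps down. These can be chosen in at most $s^{j_1}k^{j_2}\le\sigma^{q+1}$ ways, which proves the claim.

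A walk in $\mathcal S$ and an ordering of the $d$ coordinates in which $x,y$ differ define a \emph{route} of length $d+r$ from $(x,0)$ to $(y,0)$. For $i=1,\dots,r-1$ it steps to $u_i$ and then flips the next $h$ data coordinates. Finally it steps to $u_r=0$ and flips the remaining ones. Put $p_1=(d!)^{-1/d}$ and $p=p_1\sigma^{-1/h}$. Since $d/h\ge r$, we have $p\le p_0$. Let $X$ be the number of routes present when data edges are kept with probability $p$. As $d/h\le r+r/h$,
$$\E X=|\mathcal S|\sigma^{-d/h}\ge3^{-r}\sigma^{-4\eps r}\ge e^{-5\eps N}.$$

Fix a route $P$. A data edge shared with another route $P'$ has the same position in both. Let $J\subset[d]$ be the set of these positions, and call the maximal intervals of $[d]\setminus J$ \emph{gaps}. Given $J$, a gap of length $t$ allows at most $t!$ orderings of the data coordinates, and leaves at most $t/h$ consecutive terms of the scratch walk unknown. Writing $a_t=t!\,p_1^t$, the claim gives
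$$\frac{\E X^2}{\E X}\le\sigma^{r/(2k)}\sum_J\prod_{\text{gaps }I}a_{|I|}\le\sigma^{r/(2k)}\exp\left(\sum_{t=1}^d(d-t+1)a_t\right).$$
The last sum is $O(1)$. Indeed, $a_t\le et(t/d)^t$, so $da_t\le et^22^{1-t}$ for $t\le d/2$. The sequence $a_t$ is log-convex with $a_d=1$, so interpolation from $t=\lfloor d/2\rfloor$ gives $a_t\le(2/3)^{d-t}$ for $t>d/2$. Also $\sigma^{r/(2k)}=e^{o(N)}$. By the Cauchy--Schwarz inequality, some route is present with probability at least $e^{-5\eps N-o(N)}$. By monotonicity the same holds with $p_0$ in place of $p$.

Now order the routes and condition on $P$ being the first one present. On the edges outside $P$ this is a decreasing event. By the inequalities of Harris and Chernoff, with conditional probability at least $(1-e^{-\Omega(\eps^2\Delta)})^{2n}=e^{-o(N)}$, every end of a data edge of $P$ lies in at most $(1-\eps/2)\Delta-2$ data edges outside $P$. In that case $P$ survives the deletion.
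\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main} for $\Delta\to\infty$]
Let $\beta+1$ be a power of two in $[\sqrt\Delta,2\sqrt\Delta]$ and put $j=\lceil7\eps N/\ln(\beta+1)\rceil\le15\eps\Lambda$. Let $m=n-s-j\beta=(1-o(1))n$. Take $\lceil2ne^{6\eps N}\rceil\le(\beta+1)^j$ independent copies of the graph in Lemma~\ref{lem:large}. With positive probability, every pair that differs in at least $d_0$ data coordinates has a path of the stated length in some copy. Lemma~\ref{lem:code} combines the copies into a graph $G\subset Q_n$ of maximum degree at most $(1-\eps/2)\Delta+s+\beta+2\le\Delta$.

A pair that differs in $d\ge d_0$ data coordinates has error at most $r(d)+18j\le(1+O(\eps))\Lambda$ in $G$. If $d<d_0$, we pass through the vertex obtained from one end by flipping $d_0$ data coordinates on which the two ends agree. By~\eqref{eq:r} the error is then at most $2d_0+r(d_0)+r(d+d_0)+36j=O(\eps\Lambda)$.
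\end{proof}

\section{Bounded degree and linear distances}\label{sec:linear}

From now on $\Delta\ge3$ is fixed. Two losses that were negligible above must now be avoided: the random graph has to be regular where we use it, and paths have to be allowed to flip a coordinate several times. For $0<\alpha<1$ and $\theta>0$ define
$$\mu=\theta\big(\alpha\coth\theta+(1-\alpha)\tanh\theta\big),\qquad I=\mu\ln\frac{e\theta}{\mu}+\alpha\ln\coth\theta-\ln\cosh\theta.$$
The main step is the following.

\begin{proposition}\label{prop:random}
Fix $\alpha$, $\theta$, $\eps>0$ and $\lambda>\max\{\mu,I/\ln b\}$. For large $n$ there are $d=\alpha n+O(1)$ and a graph $H\subset Q_n$ of maximum degree at most $\Delta$ in which at least an $e^{-\eps n}$ fraction of the pairs at Hamming distance $d$ are within distance $\lambda n$.
\end{proposition}

We need some estimates on random words. The \emph{odd set} of a word is the set of letters that occur in it an odd number of times, and a \emph{factor} is a block of consecutive letters. Define the strictly increasing function
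$$w(\tau)=\frac{\sinh(\tau\theta)\cosh((1-\tau)\theta)}{\sinh\theta}=\frac12+\frac{\sinh((2\tau-1)\theta)}{2\sinh\theta},\qquad0\le\tau\le1.$$
Let $m=\mu n+O(1)$, and let $Z\subset[n]$ satisfy $|Z|=\alpha n+O(1)$ and $|Z|\equiv m\pmod2$. Call a word of length $m$ over $[n]$ \emph{regular} if its odd set is $Z$, no letter occurs more than $\ln n$ times, and for all $\tau$ the odd set of every factor of length $\tau m$ contains $\alpha w(\tau)n\pm n^{3/4}$ letters of $Z$.

\begin{lemma}\label{lem:words}
The following hold for uniformly random words over $[n]$.
\begin{itemize}
\item[(a)] A word of length $m$ has odd set $Z$ with probability $e^{-In+o(n)}$. In particular $I>0$.
\item[(b)] Conditioned on this event, it is regular with probability $1-o(1)$.
\item[(c)] Fix $\tau_0>0$. Uniformly for $\tau_0\le\tau\le1$ and $|U|\ge(\alpha w(\tau)-o(1))n$, a word of length $\tau m+O(1)$ has odd set $U$ with probability at most $e^{-\tau In+o(n)}$.
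\end{itemize}
\end{lemma}
\begin{proof}
A word of length $t$ has odd set $U$ with probability
\begin{equation}\label{eq:gf}
t!\,n^{-t}\,[\xi^t]\,(\sinh\xi)^{|U|}(\cosh\xi)^{n-|U|}.
\end{equation}
Give each letter an independent Poisson process of rate $\theta$ on $[0,1]$, conditioned to have an odd number of points if the letter is in $Z$ and an even number otherwise. The total number $T$ of points has mean $m+O(1)$, so $\Pr(T=m)=\Theta(n^{-1/2})$ by the local central limit theorem. For $t=m$ and $U=Z$, expression~\eqref{eq:gf} equals
$$m!\,(n\theta)^{-m}(\tanh\theta)^{|Z|}(\cosh\theta)^n\Pr(T=m)=e^{-In+o(n)}.$$
All sets of size $|Z|$ are equally likely to be the odd set, so $I>0$. This proves (a).

Given $T=m$, reading the points from left to right gives a uniformly random word with odd set $Z$. Before conditioning on $T$, a letter of $Z$ has an odd number of points in a given interval of length $\tau$ with probability $w(\tau)$. By Hoeffding's inequality, with probability $1-n^{-\omega(1)}$ the number of such letters is within $n^{2/3}$ of its mean for every interval $(i/m,j/m]$. Also, with probability $1-n^{-\omega(1)}$ no letter has more than $\ln n$ points. Both events remain likely given $T=m$. Under this conditioning the positions of the points are independent and uniform, so with probability $1-o(1)$ each $(0,i/m]$ contains $i\pm n^{2/3}$ of them. Then every factor differs from the word read in the corresponding interval by $O(n^{2/3})$ letters, and (b) follows.

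For (c), bound the coefficient in~\eqref{eq:gf} by evaluating the series at $\xi=\tau\theta$. The probability is at most
$$\exp\left(-n\Big[\tau\mu\ln\frac{e\theta}{\mu}+\alpha w(\tau)\ln\coth(\tau\theta)-\ln\cosh(\tau\theta)\Big]+o(n)\right).$$
By convexity, $\ln\cosh(\tau\theta)\le\tau\ln\cosh\theta$. It remains to show that $w(\tau)\ln\coth(\tau\theta)\ge\tau\ln\coth\theta$. As $w(\tau)\ge\sinh(\tau\theta)/\sinh\theta$, it suffices that $\psi(\xi)=\xi^{-1}\sinh\xi\,\ln\coth\xi$ is decreasing. The inequality $\ln z\le(z-1/z)/2$ for $z\ge1$ gives $\sinh(2\xi)\ln\coth\xi\le1$, and hence
$$(\ln\psi)'(\xi)=\coth\xi-\frac1\xi-\frac{2}{\sinh(2\xi)\ln\coth\xi}<1-2<0.$$
This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Choose a rational $0<\rho<1$ such that $\lambda'=\mu/\rho$ satisfies $I/\ln b<\lambda'<\lambda$. Choose $0<\gamma<1/10$ with $3\gamma I<\eps$, and put $\zeta=\exp((1-2\gamma)I/\lambda')$, so that $1<\zeta<b$. Take $s$ with $\rho s$ an integer and $b(s+1)^{-1/s}>\zeta$. Let $g$ be sufficiently large in terms of these constants, and fix a finite $\Delta$-regular graph $B$ of girth at least $g$. Such graphs exist by~\cite{ES}.

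\textbf{Step 1: walks in $B$.} A \emph{marked walk} is a non-backtracking walk in $B$ in which every step is marked as data or scratch. Its \emph{weight} has a factor $\rho$ for each data step and a factor $1-\rho$ for each scratch step. We claim that for arbitrarily large multiples $L$ of $s$ there is a set $\mathcal W$ of closed marked walks of length $L$, all starting at one vertex $v_0$, such that:
\begin{itemize}
\item[(W1)] every concatenation of members of $\mathcal W$ is non-backtracking;
\item[(W2)] when a member is cut into pieces of length $s$, each piece has exactly $\rho s$ data steps;
\item[(W3)] for each edge $f$ of $B$, all members have the same number $r_f$ of data steps along $f$, and the same number of scratch steps along $f$;
\item[(W4)] the total weight of $\mathcal W$ is between $\zeta^L/2$ and $\zeta^L$.
\end{itemize}
The non-backtracking random walk is a doubly stochastic Markov chain on the directed edges of $B$, so all its states are positive recurrent. Thus, when $L$ is a large multiple of the period, $\Omega(b^L)$ of its trajectories of length $L$ lead from a fixed directed edge back to itself. These give closed walks satisfying (W1). The markings of each that satisfy (W2) have total weight at least $(s+1)^{-L/s}$, as $\rho s$ is the mode of the binomial distribution. The counts in (W3) take polynomially many values in $L$, so for large $L$ some class has weight at least $\zeta^L$. Discarding members one at a time gives (W4).

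Fix such a set with $L\ge\max\{g,\lambda'/(\gamma I)\}$. A non-backtracking walk uses an edge at most once in any $g$ consecutive steps. Since $g$ is large, this and (W2) give one more property.
\begin{itemize}
\item[(W5)] Any $t\ge g/3$ consecutive steps of a concatenation include at least $\max\{1000,\rho t/2\}$ data steps, and at most a $\gamma$ fraction of those go along any one edge.
\end{itemize}
In particular $r_f\le\gamma\rho L$. Call $f$ \emph{active} if $r_f>0$. There are more than ten active edges.

\textbf{Step 2: the random graph.} Partition $[n]$ into groups $C_f$, one for each edge $f$ of $B$. The group $C_f$ consists of one scratch coordinate and $n_f=nr_f/(\rho L)+O(1)$ data coordinates, where $n_f\ge1$. For $x\in Q_n$ consider the set of edges $f$ for which $x$ has odd weight on $C_f$. We say that $x$ \emph{lies over} $v$ if the boundary of this edge set modulo two is $v_0+v$. Each $x$ lies over at most one vertex. If $x$ lies over $v$ and $f=vv'$, then flipping any coordinate of $C_f$ gives a vertex over $v'$.

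A \emph{cell} consists of an edge $f$ and an assignment of values to the coordinates outside $C_f$. Give each cell an independent \emph{label} in $C_f$, equal to the scratch coordinate with probability $1-\rho$ and to each data coordinate with probability $\rho/n_f$. Whenever $x$ lies over an end of $f$, join $x$ to the vertex obtained by flipping the label of the cell determined by $f$ and $x$. The new vertex lies over the other end of $f$ and determines the same cell. So this rule is symmetric and defines a graph $H$ of maximum degree at most $\Delta$.

\textbf{Step 3: routes.} Put $\ell=L\lfloor\lambda'n/L\rfloor$ and $m_f=r_f\ell/L=\mu n_f+O(1)$. Fix $x$ over $v_0$. For each active $f$ fix a set $Z_f$ of $d_f=\alpha n_f+O(1)$ data coordinates in $C_f$, where $d_f\equiv m_f\pmod2$.

A \emph{route} is a concatenation of $\ell/L$ members of $\mathcal W$ together with a choice of a data coordinate of $C_f$ for each data step along $f$. A scratch step along $f$ is assigned the scratch coordinate of $C_f$. Flipping these coordinates in turn gives a walk $x=x_0,\dots,x_\ell$ in $Q_n$, and each step determines a cell. The route is \emph{present} if each step flips the label of its cell, in which case the walk lies in $H$. Its \emph{weight} is the weight of its marked walk times $\prod_fn_f^{-m_f}$. If its cells are distinct, this is the probability that it is present.

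The data steps along an active edge $f$ spell a word of length $m_f$. Call the route \emph{clean} if each of these words is regular with respect to $Z_f$, and
\begin{equation}\label{eq:clean}
\text{if $|j-i|\ge g/3$, then $x_i$ and $x_j$ differ in at least ten data coordinates outside any one group.}
\end{equation}
By (W3), all clean routes end at the same vertex $y$. By~\eqref{eq:clean} and the girth of $B$, the cells of a clean route are distinct.

Among the routes whose words have odd sets $Z_f$, choose one with probability proportional to its weight. We claim that it is clean with probability $1-o(1)$. Its words are regular with probability $1-o(1)$ by Lemma~\ref{lem:words}(b). Consider a window of at least $g/3$ steps, containing $t\ge1000$ data steps. If $t\ge n^{0.9}$, regularity shows that its ends differ in $\Omega(n^{0.9})$ coordinates of every active group. If $t<n^{0.9}$, condition on the marked walk and on the multiplicities of all letters, which we may assume are at most $\ln n$. The words are then independent uniformly random orderings. As we reveal the $t$ letters of the window, each repeats an earlier one with conditional probability $O(t\ln n/n)\le n^{-1/20}$. So there are at least $t/4$ repeats with probability at most $2^tn^{-t/80}\le n^{-10}$. Otherwise at least $t/2$ letters occur exactly once, and by (W5) at least $0.4t$ of them lie outside any one group. A union bound over the windows proves the claim.

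By (W4) and Lemma~\ref{lem:words}(a), the clean routes therefore have total weight at least
\begin{equation}\label{eq:weight}
2^{-\ell/L}\zeta^\ell e^{-In-o(n)}\ge e^{-3\gamma In}.
\end{equation}

\textbf{Step 4: a present route rarely has a competitor.} Fix a clean route $P$, with vertices $x_0,\dots,x_\ell$, and condition on its being present. We show that with probability $1-o(1)$, uniformly in $P$, no other clean route is present.

Suppose that $P'\ne P$ is clean and present, with vertices $x'_0,\dots,x'_\ell$. Let $i$ be the number of initial steps that it shares with $P$. As both are present, their next steps go along different edges of $B$. Let $t\ge0$ be maximal such that steps $i+1,\dots,i+t$ of $P'$ use no cell of $P$, and call these steps the \emph{detour}. There are an index $j$ and an edge $f_0$ such that
\begin{equation}\label{eq:meet}
\text{$x'_{i+t}$ and $x_j$ lie over the same vertex and agree outside $C_{f_0}$.}
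\end{equation}
Indeed, if $i+t=\ell$, take $j=\ell$ and any $f_0$. Otherwise the next step of $P'$ shares its cell with a step of $P$, and we let $f_0$ be the edge of this cell and $x_j$ the appropriate end of that step.

Let $t'$ be the number of data steps of the detour that are not along $f_0$. We claim that $t'\ge10$. If not, then $t<g/3$ by (W5), and $|j-i|<g/3$ by~\eqref{eq:clean} and~\eqref{eq:meet}. The detour and the part of $P$ from $x_i$ to $x_j$, run backwards if $j<i$, give non-backtracking walks in $B$ with the same ends and total length less than $g$. These walks must be equal. They cannot begin with the same edge, so $t=0$ and $j=i$. But then step $i+1$ of $P'$ uses the same edge of $B$ as step $i$ or step $i+1$ of $P$, a contradiction.

There are $O(n^3)$ choices of $(i,t,j,f_0)$. Fix one, and let $U_f$ be the set of data coordinates of $C_f$ in which $x_i$ and $x_j$ differ. By (W4), the possible marked walks of the detour have total weight $O(\zeta^t)$. The cells of a detour are distinct and are not cells of $P$. So the conditional probability that such a detour is present is at most
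\begin{equation}\label{eq:detour}
O(\zeta^t)\,\max\prod_{\text{active }f\ne f_0}\Pr\big(\text{a random word of length $t_f$ over $n_f$ letters has odd set $U_f$}\big).
\end{equation}
Here $t_f$ counts the data steps along $f$, and the maximum is over possible marked walks with $t'\ge10$. We consider two cases, according to a small constant $\tau_0>0$.
\begin{itemize}
\item Suppose that $t\le\tau_0\ell$. If a word of length $t_f$ has odd set $U_f$, then $|U_f|\le t_f$, and at least half of its positions hold a letter that is in $U_f$ or has occurred earlier. This has probability at most $(8t_f/n_f)^{t_f/2}$. Since $t=O(t')$ by (W5), expression~\eqref{eq:detour} is $O((Ct'/n)^{t'/2})$ for a constant $C$ independent of $\tau_0$. Choose $\tau_0\le1/(eC\lambda')$. Then this bound decreases in $t'$, so it is $O(n^{-5})$.
\item Suppose that $t=\tau\ell$ with $\tau>\tau_0$. Apply the regularity of $P$ and $P'$ to initial factors in an active group other than $C_{f_0}$. By~\eqref{eq:meet} we get $w((i+t)/\ell)=w(j/\ell)+o(1)$, so only $j=i+t+o(n)$ is possible. The regularity of $P$ now gives $|U_f|\ge(\alpha w(\tau)-o(1))n_f$ for all active $f$. Also $t_f=\tau m_f+O(1)$ and $n_{f_0}\le\gamma n+O(1)$. By Lemma~\ref{lem:words}(c), expression~\eqref{eq:detour} is at most
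$$\exp\big((1-2\gamma)\tau In-(1-\gamma)\tau In+o(n)\big)\le e^{-\gamma\tau_0In+o(n)}.$$
\end{itemize}
The sum of these bounds over all $(i,t,j,f_0)$ is $o(1)$, as required.

\textbf{Step 5: conclusion.} The events that $P$ is the only clean route present are disjoint. By~\eqref{eq:weight} and Step 4, we have $\dist_H(x,y)\le\ell\le\lambda n$ with probability at least $\frac12e^{-3\gamma In}$. The distance $d=|x-y|=\alpha n+O(1)$ does not depend on $x$ or on the choice of the sets $Z_f$ of sizes $d_f$. A constant fraction of all $x$ lie over $v_0$, and there are $\prod_f\binom{n_f}{d_f}=e^{-o(n)}\binom nd$ choices of the sets. Hence the expected fraction of pairs at Hamming distance $d$ that are within distance $\lambda n$ in $H$ is at least $e^{-\eps n}$.
\end{proof}

We can now prove Theorem~\ref{thm:scales} up to a small linear error.

\begin{proposition}\label{prop:linear}
For every $\eta>0$ there is $R$ such that for all large $n$ there is an $R$-porous graph $G\subset Q_n$ with the following property. If $d=|x-y|$, then $\dist_G(x,y)-\eta n$ is at most $d+n\log_b(1+1/b)$. It is at most $\log_b\binom nd$ if $d\le n/\Delta$, and at most $d$ if $d\ge en/b$.
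\end{proposition}
\begin{proof}
Let $F(\alpha)=\inf_{\theta>0}\max\{\mu,I/\ln b\}$ and $\mathcal H(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)$. We first show that
\begin{equation}\label{eq:F}
F(\alpha)\le\alpha+\log_b\left(1+\frac1b\right),\qquad F(\alpha)\le\frac{\mathcal H(\alpha)}{\ln b}\ \text{ if }\alpha\le\frac1\Delta,\qquad F(\alpha)\le\alpha\ \text{ if }\alpha\ge\frac eb.
\end{equation}
For real $a\ge b$ choose $\theta$ with $\coth\theta=a$. Since $\mu\ln(e\theta/\mu)\le\theta$ and $e^\theta/\cosh\theta=1+1/a$, we have $I\le\alpha\ln a+\ln(1+1/a)$. Since $\theta\le a/(a^2-1)$,
$$\mu-\alpha=\alpha(a\theta-1)+(1-\alpha)\frac\theta a\le\frac1{(a+1)(a-1)}\le\frac{\ln(1+1/a)}{\ln a}.$$
Thus $F(\alpha)\ln b\le\alpha\ln a+\ln(1+1/a)$. The choices $a=b$ and $a=(1-\alpha)/\alpha$ give the first two bounds. The third holds because $\mu\to\alpha$ and $I\to\alpha\ln(e/\alpha)$ as $\theta\to0$.

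Let $1/\delta$ be a large integer, and put $c=\lceil4\delta n\rceil$ and $m=n-c$. For each multiple $\alpha$ of $\delta$ in $(0,1)$, apply Proposition~\ref{prop:random} and Lemma~\ref{lem:boost} in dimension $m$, with $\eps=\delta$ and $\lambda=F(\alpha)+\delta$. This gives a distance $d_\alpha=\alpha m+O(1)$ and at most $e^{2\delta m}$ porous graphs. Use Lemma~\ref{lem:tree} to combine all these graphs and one perfect matching of $Q_m$ into a graph $G$. Then
\begin{equation}\label{eq:grid}
\dist_G((x,u_0),(y,u_0))\le F(\alpha)n+O(\delta n)\qquad\text{whenever }|x-y|=d_\alpha.
\end{equation}

Suppose that $|x-y|\le\delta m$. After moving $y$ along the matching if $|x-y|$ is odd, there is a vertex at Hamming distance exactly $d_\delta$ from both. By~\eqref{eq:F}, $F(\delta)=O(\delta\ln(1/\delta))$. Together with Lemma~\ref{lem:tree}(a), this shows that any two vertices of $Q_n$ at Hamming distance $O(\delta n)$ are within distance $O(\delta\ln(1/\delta)n)$ in $G$.

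Now take any pair at Hamming distance $d$, and any multiple $\alpha\in(0,1)$ of $\delta$ with $|\alpha-d/n|\le\delta$. Changing $O(\delta n)$ coordinates turns it into a pair as in~\eqref{eq:grid}, so its distance in $G$ is at most $F(\alpha)n+O(\delta\ln(1/\delta)n)$. We can take $\alpha\le1/\Delta$ if $d\le n/\Delta$, and $\alpha\ge e/b$ if $d\ge en/b$. For small $\delta$ the proposition now follows from~\eqref{eq:F}.
\end{proof}

\section{Bounded degree and short distances}\label{sec:short}

To handle $d=o(n)$, we use Proposition~\ref{prop:linear} in a small dimension as a device for selecting the next coordinate to flip.

\begin{lemma}\label{lem:select}
For every $\eta>0$ there is $C$ such that for each $q\ge2$ there is a graph $S_q\subset Q_m$, with $m\le C\ln q$ and maximum degree at most $\Delta$, some of whose ports carry a label from $[q]\cup\{+,-\}$, such that every vertex is
\begin{itemize}
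\item within distance $C$ of a port labeled $+$, a port labeled $-$ and an unlabeled port;
\item within distance $(1+\eta)\log_bq+C$ of a port with any given label.
\end{itemize}
\end{lemma}
\begin{proof}
Put $V_m=\binom m{\lfloor m/\Delta\rfloor}$. By Proposition~\ref{prop:linear} there is $R\ge1$ such that for all $m\ge m_0$, where $m_0$ is a large constant, $Q_m$ has a connected $R$-porous subgraph whose balls of radius $r=(1+\eta/2)\log_bV_m$ have at least $V_m$ vertices. Let $S_q$ be this graph for the least $m\ge m_0$ with $V_m\ge m^2q$. Then $m=O(\ln q)$ and $V_m=O(m^3q)$, so $r\le(1+\eta)\log_bq+O(1)$.

Take a maximal set of vertices with pairwise distances more than $20R$. The balls of radius $10R$ around them are disjoint. Each contains four ports, one near each of the points at distance $0,3R,6R,9R$ from its center along a shortest path. In each ball label one port $+$, one port $-$, and one port with an independent uniformly random element of $[q]$. Every vertex is within distance $30R$ of all ports in one of the balls, and within distance $r+30R$ of $\Omega(V_m)$ randomly labeled ports. So the probability that some vertex misses some label is at most $2^mq\,e^{-\Omega(m^2)}<1$.
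\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
Fix $\eta>0$, and let $0<\eta'<\eta$ be sufficiently small in terms of $\eta$. Put $c=\lceil2\log_2\ln n\rceil$. In $Q_{n-c}$ reserve $O(\ln n)$ scratch coordinates, and call the others data.

For each power of two $q$ with $2\le q\le2n$ we define a graph $G_q\subset Q_{n-c}$. Some scratch coordinates hold a vertex of $S_q$. Others hold a \emph{counter} in $Q_a$, where $a\ge2$ is least with $2^aq\ge n$. Split the data coordinates into blocks of size at most $q$, one for each value of the counter. Split a Hamilton cycle of $Q_a$ into two perfect matchings, named $+$ and $-$. The graph $G_q$ contains all edges coming from $S_q$. At a port labeled $+$ or $-$ it also contains the edge that moves the counter along that matching. At a port labeled $i\in[q]$ it contains the edge that flips the $i$-th coordinate of the current block, if there is one.

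The unlabeled ports show that $G_q$ is $C$-porous. Starting and ending at unlabeled ports, and moving the counter once around its cycle, we can flip any $d$ data coordinates in at most
$$d\big((1+\eta)\log_bq+C+1\big)+O(Cn/q)$$
steps.

Use Lemma~\ref{lem:tree} to combine the following $O(\ln n)$ graphs into $G\subset Q_n$: the graphs $G_q$, the perfect matching in each scratch direction, and the graph $G'\subset Q_{n-c}$ of Proposition~\ref{prop:linear} with parameter $\eta'$.

Consider a pair at Hamming distance $1\le d\le n/2$. We move both vertices to $Q_{n-c}\times\{u_0\}$, which changes $O(1)$ data coordinates. There the matchings let us set the scratch coordinates arbitrarily in $O(\ln n\ln\ln n)$ steps. We set them to an unlabeled port of $G_q$, where $n/d\le q<2n/d$, correct the data coordinates in $G_q$, and then correct the scratch coordinates. The total length is at most
$$(1+\eta)d\log_b(n/d)+C'd+O(\ln n\ln\ln n),$$
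where $C'$ depends only on $\eta$ and $\Delta$. Since $\binom nd\ge(n/d)^d$, there is $\alpha_0>0$, independent of $\eta'$, such that this is at most $(1+2\eta)\log_b\binom nd+\ln^2n$ for all $d\le\alpha_0n$.

In particular, changing $O(\ln n)$ coordinates costs $o(n)$ steps in $G$. By such changes any pair can be moved to a pair of ports of $G'$ in $Q_{n-c}\times\{u_0\}$, while keeping its Hamming distance in the relevant range of Proposition~\ref{prop:linear}. So $G$ satisfies the bounds of that proposition with additive term $2\eta'n$. For $\alpha_0n\le d\le n/\Delta$ this term is at most $\eta\log_b\binom nd$, by the choice of $\eta'$. Letting $\eta$ tend to zero sufficiently slowly gives (i), (ii) and (iii).
\end{proof}

\section{Concluding remarks and open questions}\label{sec:concl}

Theorem~\ref{thm:main} requires the error to tend to infinity. For bounded error, the cost of moving between subgraphs in Lemma~\ref{lem:code} is no longer of lower order.

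Theorem~\ref{thm:scales} leaves open the best bound at distances between $n/\Delta$ and $en/b$. Our proof gives $(F(\alpha)+o(1))n$ at distance $\alpha n$, and we have not shown that this is optimal throughout.

\begin{question}
For fixed $\Delta\ge3$, is there a subgraph of $Q_n$ with maximum degree at most $\Delta$ in which, for every $d$, all pairs at Hamming distance $d$ are within distance $\max\{d,\log_b\binom nd\}+o(n)$?
\end{question}

At the other end of the range, the additive term in Theorem~\ref{thm:scales}(ii) comes mainly from setting and restoring the scratch coordinates. For adjacent vertices this cost dominates.

\begin{question}
For fixed $\Delta\ge3$, is there a subgraph of $Q_n$ with maximum degree at most $\Delta$ in which the ends of every edge of $Q_n$ are within distance $(1+o(1))\log_bn$?
\end{question}

Finally, our spanners are random, whereas those in~\cite{AHK,NSSW} are explicit. It would be interesting to attain the bound of Theorem~\ref{thm:main} with a graph in which short paths can be found in time polynomial in $n$.

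\end{document}
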